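\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bn}{{\bf n}}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\vspace{.6in}

\centerline{\Large \bf MOBILE SOLITONS AND INTEGER FERMION NUMBER}

\vspace{.6in}

\centerline{\Large Abstract}

\vspace{.3in}

Exact criteria are obtained for a self-conjugate soliton to have integer fermion number, with no assumption about spin or rotation symmetry, and with the conjugation either unitary or antiunitary. In a Coulomb phase the fermion number equals, modulo one, half the Dirac pairing of the soliton with its conjugate. For a soliton moving on a network in an interacting lattice system, integer fermion number is compulsory if and only if the network is not outerplanar (unitary conjugation) or not planar (antiunitary conjugation). On every other network an exactly soluble model has sharp fermion number $\pm1/2$.

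\newpage

Half-integer fermion number entered physics with the solitons of Jackiw and Rebbi.$^1$ Goldhaber$^2$ asked when a soliton is prevented from carrying it. The purpose here is to replace his conditions by exact criteria, in which the deciding property is how freely the soliton can move.

The fermion number $F$ of a soliton means an eigenvalue of the charge after suitable smoothing in space and time.$^3$ The elementary fields carry integer fermion number, and are fermionic precisely when it is odd. This is the spin/charge relation,$^4$ with statistics in place of spin. A conjugation $C$ is a unitary or antiunitary symmetry which reverses the density of fermion number.

Ref.~2 contains two theorems. The first gives integer $F$ for a self-conjugate magnetic monopole at zero vacuum angle. The second gives integer $F$ for any other self-conjugate object, provided that $C$ is unitary and commutes with rotations, and that spin is sharp. Two examples with $F=\pm1/2$, both living on chains,$^{5,6}$ were offered as evidence that unitarity and sharp spin are necessary. A later account$^7$ keeps both theorems and places the Jackiw-Rebbi monopole at nonzero vacuum angle, following Seiberg and Witten.$^8$ The first theorem does not say when $F$ must be fractional, and the second says nothing about a medium without rotation symmetry.

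Other work bears on the problem. Fractional quantum numbers of monopoles have been tied to anomalies of connected symmetry groups.$^9$ The effect of electric charge on the statistics of a monopole$^{10}$ has been used to restrict the vacuum angle of time-reversal invariant insulators.$^{11}$ The exchange of two solitons has been used to argue that a point object in three dimensions cannot carry an odd number of Majorana modes.$^{12}$ In the algebraic theory of anyons, a symmetry which attaches a fermion to an anyon has to be antiunitary, the standard example being a semion.$^{13}$ Statistics can be defined on a lattice through local hopping operators,$^{14}$ and the Abelian statistics allowed on a graph depend on its planarity.$^{15}$ The arguments below borrow the use of a pair of solitons, and of hopping operators, from these papers. The principal new result is Theorem B, a microscopic obstruction together with models showing that it is sharp on every graph.

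The starting point, as in ref.~2, is the

\medskip
\underline{Theorem of Jackiw and Schrieffer}:$^{16}$ If a soliton can be turned into its own conjugate by absorbing or emitting elementary particles, then $2F$ is an integer.

\underline{Proof}: The process takes $F$ to $-F$, and changes it by an integer. QED
\medskip

Such a soliton will be called self-conjugate. Only the parity of $2F$ remains to be found. It is the fermion parity of the operator which conjugates the soliton, so it can be measured by applying that operator to two solitons and exchanging them. There are two settings to consider: (A) a Coulomb phase, where the operator may feel the magnetic field of the other soliton, and (B) a lattice system in which the operator is local. Case A is treated within the low-energy effective theory, as it was in ref.~2. Case B involves only finite-dimensional operators.

For case A allow any number of photons. Write electric and magnetic charges as vectors ${\bf Q}$ and ${\bf M}$, normalized so that the elementary fields, which are purely electric, have integer ${\bf Q}$, and ${\bf M}$ is integer. The assumptions are these.

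(A1) The soliton has sharp charges $(F,{\bf Q},{\bf M})$, and its conjugate has $(-F,{\bf Q}',{\bf M})$. A product $O$ of elementary fields, smeared over the soliton, has a nonzero matrix element from the first to the second. Thus $O$ has fermion parity $(-1)^{2F}$ and electric charge ${\bf Q}'-{\bf Q}$. The Dirac pairing $k={\bf M}\cdot({\bf Q}-{\bf Q}')$ of the soliton with its conjugate is an integer.

(A2) Two copies in the same internal state, held at $\pm R\bn$ with $R$ large, define a ray which depends continuously on the unit vector $\bn$ and is the same for $\bn$ and $-\bn$. The symmetry $C$ takes it to the state of two conjugates, with the positions changed at most by a fixed orthogonal transformation. Any compensating charges stay at a fixed distant place and are suppressed in the notation.

(A3) The solitons cluster: for $R$ large enough, the matrix element of $O(R\bn)O(-R\bn)$ from the pair to the conjugate pair at the same positions is continuous in $\bn$ and nowhere zero.

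\medskip
\underline{Integer $F$ Theorem A}: Under (A1)--(A3),
\begin{equation}
F\equiv \tfrac12\,{\bf M}\cdot({\bf Q}-{\bf Q}') \pmod 1 .\label{A}
\end{equation}
In particular $F$ is an integer if and only if $k$ is even.

\underline{Proof}: The rays in (A2) form a line bundle over the sphere. It is invariant under $\bn\to-\bn$, which reverses orientation, so its Chern number vanishes and there are continuous unit vectors $\ket{\bn}$. Write $\ket{-\bn}=e^{i\gamma(\bn)}\ket{\bn}$, with $\gamma$ real and continuous. Then $\gamma(\bn)+\gamma(-\bn)$ is a constant multiple of $2\pi$. After multiplying $\ket{\bn}$ by $e^{i\gamma(\bn)/2}$ we therefore have $\ket{-\bn}=\chi\ket{\bn}$ with a constant $\chi=\pm1$. Applying $C$, and undoing any orthogonal transformation, gives conjugate states with $\ket{-\bn}_c=\chi\ket{\bn}_c$. The sign is the same even for antiunitary $C$, because $\chi$ is real.

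The operator $O(R\bn)$ acts in the magnetic field of the soliton at $-R\bn$. To specify its phase one must choose a vector $\xi$ in the fiber $E_{\bn}$ of the Wu-Yang bundle$^{17}$ for its charge in that field, and the operator $O(R\bn,\xi)$ is linear in $\xi$. This bundle has Chern number $\pm k$. The field of the soliton on which $O$ acts is merely translated as $\bn$ varies, and adds nothing to the bundle. Likewise the second operator depends on a vector $\zeta\in E_{-\bn}$.

For unit Chern number, $E_{\bn}$ is the line of spinors obeying $\bn\cdot\boldsymbol{\sigma}\,\xi=\xi$. The determinant of a spinor in $E_{\bn}$ with one in $E_{-\bn}$ is a nondegenerate, antisymmetric pairing. Its tensor powers and their duals give, for any $k$, a continuous nondegenerate pairing with $b_{-\bn}(\zeta,\xi)=(-1)^k b_{\bn}(\xi,\zeta)$. The ratio
\[
\phi(\bn)=\frac{{}_c\langle\bn|\,O(R\bn,\xi)\,O(-R\bn,\zeta)\,\ket{\bn}}{b_{\bn}(\xi,\zeta)}
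\]
is independent of $\xi$ and $\zeta$, and by (A3) is a continuous complex function without zeros. Reversing $\bn$ exchanges the two operators, so
\[
\phi(-\bn)=\chi^2(-1)^{2F}(-1)^k\,\phi(\bn).
\]
By the Borsuk-Ulam theorem, a continuous odd function from the sphere to the plane has a zero. Hence $2F+k$ is even. QED
\medskip

Three comments place this result.

1) \underline{The vacuum angle}. If $C$ reverses all electric charges, Eq.~(\ref{A}) and Witten's formula$^{18}$ $Q_a\equiv\sum_b\theta_{ab}M_b/2\pi$ give
\[
F\equiv{\bf Q}\cdot{\bf M}\equiv\frac1{2\pi}\sum_{a,b}\theta_{ab}M_aM_b \pmod 1,
\]
where $\theta_{ab}$ are the low-energy angles. For one photon and $\theta=0$ this is the first theorem of ref.~2. At $\theta=\pi$ it supplies the converse: whatever its core, a self-conjugate monopole has half-integer $F$ if $M$ is odd, and integer $F$ if $M$ is even. With several photons, off-diagonal angles equal to $\pi$ drop out. If $C$ preserves all electric charges, or if ${\bf M}=0$, then $F$ is an integer at any angle.

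2) \underline{The Jackiw-Rebbi monopole}. A single zero mode with $F=\pm1/2$ requires odd $k$. The operation which reverses $F$ alone therefore cannot survive quantization, in agreement with the anomaly found in ref.~8. The operation which reverses both $F$ and $Q$ can survive only with half-integer $Q$, in agreement with ref.~7.

3) \underline{Angular momentum}. With rotation symmetry there is a quick check. The operator $O$ changes the spin by $F$ modulo one through its fermions, and by $k/2$ through the electromagnetic field, while conjugate states have equal spin. For one photon the corresponding count of statistics is the mechanism of refs.~10 and 11. The proof above shows that the congruence is topological, and needs neither rotations nor an assignment of spin.

\medskip
Now turn to case B. The Hilbert space is a graded tensor product of finite-dimensional spaces, one for each site $p$, and the total fermion number is $\hat F=\sum_p\hat F_p$. An operator is bosonic or fermionic according as it commutes or anticommutes with $e^{i\pi\hat F}$. The conjugation maps the operators of each site to operators of the same site, and $C\hat F_pC^{-1}=-\hat F_p$. Interactions are arbitrary.

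The possible motions of the soliton are described by a \underline{network}, a finite connected simple graph $\Gamma$ with at least two vertices. Each vertex is assigned a set of sites, its station. Each edge is assigned a set of sites, its corridor, which contains the stations of both ends. Two of these sets are disjoint whenever the corresponding vertices or edges have no vertex in common. One further set, called remote, is disjoint from all the others and holds any compensating solitons. For distinct vertices $x,y$ there is a unit eigenvector $\ket{x,y}$ of $\hat F$, with one soliton at $x$ and one at $y$. Three properties are required, in which $\propto$ means equality up to a phase.

(B1) \underline{Identity}. $|\langle y,x\ket{x,y}|\ge\lambda$ for some $\lambda>0$.

(B2) \underline{Mobility}. For each edge $e$, directed from $x$ to $x'$, there is a unitary $U_e$ in its corridor, commuting with $\hat F$, such that for every vertex $y$ not on $e$
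\[
U_e\ket{x,y}\propto\ket{x',y},\qquad U_e\ket{y,x}\propto\ket{y,x'} .
\]
The reversed edge uses $U_e^{-1}$.

(B3) \underline{Self-conjugacy}. There are an integer $N$, a unitary $A_x$ of definite fermion parity in each station, and a unitary $D$ in the remote set, such that $A_x$ lowers the eigenvalue of $\hat F$ by $N$ when applied to $\ket{x,y}$ or $\ket{y,x}$, and
\[
C\ket{x,y}\propto A_xA_yD\ket{x,y}.
\]

For bosons, fermions and Abelian anyons one takes $\ket{x,y}=\ket{y,x}$ and $\lambda=1$. The weaker form of (B1) also admits charges in an $m$-dimensional representation of a finite gauge group, each paired with its own remote partner, for which $\lambda=1/m$. If the soliton has an internal multiplet, one member is chosen at each station, and $U_e$ includes whatever local adjustment is needed to reach it. Property (B3) is the usual localization of a symmetry on separated excitations.$^{13}$

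The integer $N$ is twice the fermion number of the soliton. To see this, let $\hat F_X$ be the sum of $\hat F_p$ over the station of $x$, and let $F$ be its expectation value in $\ket{x,y}$. In the conjugate state the expectation value is $-F$. By (B3) it is also $F-N$, since $A_x^\dagger\hat F_XA_x-\hat F_X=A_x^\dagger\hat FA_x-\hat F$. Thus $F=N/2$. The same holds for any smoothed charge whose weight is one on this station and zero on the station of $y$ and the remote set. When that charge is sharp, $N/2$ is its eigenvalue.

A graph is planar if it can be drawn in the plane without crossings, and outerplanar if this can be done with every vertex on the outer face.

\medskip
\underline{Integer $F$ Theorem B}: For unitary $C$, properties (B1)--(B3) force $F$ to be an integer if and only if $\Gamma$ is not outerplanar. For antiunitary $C$, they force it if and only if $\Gamma$ is not planar. In each remaining case there is a system obeying (B1)--(B3) whose solitons have sharp $F=\pm1/2$, and whose states $\ket{x,y}$ are ground states of gapped symmetric Hamiltonians with terms on the vertices, edges and faces of the network.

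\underline{Proof of the obstruction}: We use two classical results.$^{19}$ A graph which is not outerplanar contains a subdivision of the complete graph $K_4$ or of the complete bipartite graph $K_{2,3}$. A graph which is not planar contains a subdivision of $K_5$ or $K_{3,3}$. Multiplying the $U_e$ along each subdivided edge, and joining their corridors, preserves (B1)--(B3). We may therefore take $\Gamma$ to be one of these four graphs. In each of them, deleting both ends of any edge leaves a connected graph.

Choose phases so that every overlap $\langle y,x\ket{x,y}$ is positive. Since $U_e$ preserves overlaps, the two phases in (B2) are then equal. Call their value $u(e,y)$. Call the phase in (B3) $c(x,y)$. The operator $C$ also preserves real overlaps, and $A_xA_y=(-1)^NA_yA_x$, so
\begin{equation}
c(y,x)=(-1)^Nc(x,y).\label{c}
\end{equation}
If $e:x\to x'$ and $g:y\to y'$ are disjoint edges, then $U_e$ and $U_g$ are bosonic operators in disjoint regions, and commute. Hence
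\begin{equation}
u(e,y)\,u(g,x')=u(g,x)\,u(e,y').\label{flat}
\end{equation}

There are two ways to move a conjugated soliton. One may use $CU_eC^{-1}$, or one may undo the conjugation, use $U_e$, and conjugate again. They are compared by
\[
W_e=U_e^{-1}A_{x'}^{-1}\,(CU_eC^{-1})\,A_x ,
\]
a bosonic unitary in the corridor of $e$. Apply it to $A_yD\ket{x,y}$, and use (B3), (B2), (B3), (B2) in that order. Since $W_e$ and $U_e$ commute with $A_yD$, the result is
\[
W_e\ket{x,y}=w(e,y)\ket{x,y},\qquad
w(e,y)=\frac{u(e,y)^{\#}}{u(e,y)}\,\frac{c(x',y)}{c(x,y)} .
\]
Here $\#$ is complex conjugation if $C$ is antiunitary, and does nothing otherwise. Now $W_e$ commutes with $U_g$ for every edge $g$ disjoint from $e$, so its eigenvalue is unchanged when $y$ moves along $g$. Those edges connect all the allowed $y$. Thus $w(e,y)=w(e)$, and
\begin{equation}
\frac{c(x',y)}{c(x,y)}=
\begin{cases} w(e), & C \text{ unitary},\\ w(e)\,u(e,y)^2, & C\text{ antiunitary}.\end{cases}\label{key}
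\end{equation}

Let $C$ be unitary. Both $K_4$ and $K_{2,3}$ have a vertex $0$ with three neighbors $1,2,3$. Eq.~(\ref{key}) gives $c(l,m)=w(0\to l)\,c(0,m)$ for distinct neighbors $l,m$, so
\begin{equation}
c(1,2)\,c(2,3)\,c(3,1)=c(2,1)\,c(3,2)\,c(1,3).\label{tri}
\end{equation}
By Eq.~(\ref{c}) the two sides differ by $(-1)^{3N}$. Therefore $N$ is even.

Let $C$ be antiunitary, and suppose that $N$ is odd. Number the vertices of $K_5$ from 1 to 5, or those of $K_{3,3}$ from 1 to 6 with parts $\{1,2,3\}$ and $\{4,5,6\}$. Fix a direction on each edge. By Eq.~(\ref{c}) there are square roots $d(x,y)$ of $c(x,y)$ with $d(y,x)=i\,d(x,y)$ whenever $x<y$. Choose also a square root $r(e)$ of each $w(e)$. By Eq.~(\ref{key}),
\[
\eta(e,y)=u(e,y)\,r(e)\,\frac{d(x,y)}{d(x',y)}=\pm1 .
\]
Put $t(x,y)=d(y,x)/d(x,y)=i^{\,{\rm sgn}(y-x)}$. In terms of the signs $\eta$, Eq.~(\ref{flat}) reads
\begin{equation}
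\frac{\eta(e,y)\,\eta(g,x')}{\eta(g,x)\,\eta(e,y')}=\frac{t(x',y)\,t(x,y')}{t(x,y)\,t(x',y')} .\label{eta}
\end{equation}
The ratio $t(x',y)/t(x,y)$ is $-1$ if $y$ lies between $x$ and $x'$, and $+1$ otherwise. So the right side is $-1$ exactly when the ends of $e$ and $g$ interlace.

Multiply Eq.~(\ref{eta}) over all unordered pairs of disjoint edges, as in van Kampen's parity argument.$^{20}$ Each $\eta(e,y)$ occurs twice, because in either graph exactly two edges at $y$ avoid $e$. The left side is therefore $+1$. In $K_5$ there is one interlacing pair for each set of four vertices, five in all. In $K_{3,3}$ there is one for each choice of two vertices from each part, nine in all. The right side is therefore $-1$. This contradiction shows that $N$ is even. QED

\medskip
\underline{Proof of existence}: The model is a $Z_4$ gauge theory whose flux lines are decorated with Su-Schrieffer-Heeger dimers. The general method of decorating lines is familiar.$^{21}$

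Draw the planar graph $\Gamma$ with straight edges, no crossings, and distinct horizontal coordinates for the vertices. If $\Gamma$ is outerplanar, place the vertices on an upward-opening parabola, in an order for which the chords do not cross. Both drawings are always possible.$^{22}$ In the second, no edge passes below a vertex. Add a remote vertex $o$ at the far right, joined to the rightmost vertex, and direct all edges from left to right. Each vertex will be one site, each station one vertex, and each corridor the two ends of an edge.

An edge $e$ carries a label $j_e\in\{0,1,2,3\}$ and is pictured as $j_e$ parallel strands. Each strand has a fermion mode $a$ at its left vertex and a mode $b$ at its right vertex. A vertex $v$ also has $\nu_v$ spare modes of type $a$. On $\Gamma$ the number $\nu_v\in\{0,1\}$ marks the presence of a soliton, and $\nu_o=2$. Finally, every vertex has one idle strand with both ends at that vertex, whose only role is to make fermionic unitaries available there.

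Each vertex keeps its own copy of the labels of its edges. Its Hilbert space is the direct sum of the Fock spaces of its modes, over all values of $\nu_v$ and of these labels obeying
\begin{equation}
\nu_v+\sum_{e\ {\rm out}}j_e-\sum_{e\ {\rm in}}j_e\equiv0\pmod 4 .\label{gauss}
\end{equation}
Thus the numbers $n_a,n_b$ of modes of the two types agree modulo four. It follows that
\[
\hat F_v=\sum_a(a^\dagger a-\tfrac12)-\sum_b(b^\dagger b-\tfrac12)
\]
has integer eigenvalues, and that $(-1)^{\hat F_v}$ is the Fock parity.

The operators $\alpha=a^\dagger+a$ and $\beta=b^\dagger-b$ are real, unitary and mutually anticommuting, and each reverses the occupation of its own mode. Define $C_v$ as the product of all of them at $v$, in the following order: $\alpha\beta$ for the idle strand; the $\beta$'s of incoming strands from bottom to top; the $\alpha$'s of outgoing strands from top to bottom; the spare $\alpha$'s. This operator is bosonic, reverses $\hat F_v$, and has square $(-1)^{(n_a-n_b)/2}=1$. The unitary conjugation is $C_0=\prod_vC_v$. The antiunitary one is $C_0K$, where $K$ is complex conjugation in the occupation basis.

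Put solitons at $x$ and $y$ only, and let $j$ be a labeling which obeys Eq.~(\ref{gauss}) everywhere. Such labelings exist because the graph is connected and $\sum_v\nu_v=4$. Let $\ket{j;x,y}$ be the state with the spare modes empty and with a dimer $(1+a^\dagger b^\dagger)/\sqrt2$ created on every strand. A dimer has zero fermion number and is an eigenvector of its own $\alpha\beta$ with eigenvalue $+1$. Let $h_v(j)$ be the sum of the labels of the edges passing below $v$.

To evaluate $C_0$, sweep a vertical line from left to right, multiplying by each $C_v$ as it is met. Keep the partial product in the form
\[
\pm\,(\alpha\beta\text{ of finished strands})\,(\alpha\text{'s of cut strands, top to bottom})\,(\text{spare }\alpha\text{'s, latest first}).
\]
The next factor $C_v$ is bosonic, so it may be inserted in the middle group just ahead of the $h_v$ strands which pass below $v$. The $\alpha$'s of the strands arriving at $v$ then form nested pairs with their $\beta$'s, and the pairs come out with no sign. The outgoing $\alpha$'s are already in place. A single spare $\alpha$ must be moved past the $h_v$ lower strands, at the cost of $(-1)^{h_v}$. Hence
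\begin{equation}
C_0\ket{j;x,y}=\pm(-1)^{h_x(j)+h_y(j)}\,\alpha_x\alpha_yD\,\ket{j;x,y}.\label{C0}
\end{equation}
Here $\alpha_x,\alpha_y$ belong to the spare modes, $D$ is the product of the two spare $\alpha$'s at $o$, and the first sign is independent of $j$.

The soliton states are, up to normalization,
\begin{equation}
\ket{x,y}=\ket{y,x}=\sum_j i^{\,h_x(j)+h_y(j)}\ket{j;x,y}.\label{state}
\end{equation}
They obey (B1). Complex conjugation multiplies each amplitude by $(-1)^{h_x+h_y}$, which cancels the factor in Eq.~(\ref{C0}). So (B3) holds for $C_0K$, with $N=-1$ and with $A_x$ equal to $\alpha_x$ when $\nu_x=1$ and to the idle $\alpha$ when $\nu_x=0$. In the outerplanar drawing every $h_v$ vanishes, and (B3) holds for $C_0$ as well.

For (B2), let $e$ run from $x$ to $x'$. Consider the states of these two sites in which $\nu_x=1$ with the spare mode empty, $\nu_{x'}=0$, the two copies of $j_e$ agree, and the strands of $e$ are dimers. On such states let $V_e$ transfer the empty spare mode to $x'$, raise $j_e$ by one modulo four, and put dimers on the new strands of $e$, leaving all other modes alone. This isometry respects Eq.~(\ref{gauss}) and conserves $\hat F$. Since dimers are created by bosonic operators, it sends $\ket{j;x,y}$ to $\ket{j+e;x',y}$ with no sign.

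It remains to match the phases in Eq.~(\ref{state}). Raising $j_e$ leaves $h_{x'}$ unchanged, and changes $h_y$ modulo four by an amount independent of $j$. Next sum Eq.~(\ref{gauss}) over the vertices in the region $S$ below $e$, between the vertical lines through $x$ and $x'$. No edge crosses $e$, so
\[
h_{x'}-h_x\equiv s-s'-\sum_{v\in S}\nu_v\pmod 4 ,
\]
where $s$ is the total label leaving $x$ below $e$, and $s'$ is the total label arriving at $x'$ below $e$. The last term is independent of $j$, while $s$ and $s'$ can be read at the two ends of $e$. Therefore $U_e=V_e\,i^{\,s-s'}$ acts in the corridor and sends $\ket{x,y}$ to a multiple of $\ket{x',y}$. Its domain and range have equal dimension in each eigenspace of $\hat F_x+\hat F_{x'}$, so it extends to a unitary on the two sites commuting with $\hat F$. This proves (B2).

A Hamiltonian is built from three kinds of projector. At each vertex, one fixes $\nu_v$ and the idle dimer. On each edge, one requires equal labels and dimers on all strands. For each bounded face $f$, let $T_f$ vanish unless the edge conditions hold on its boundary. Otherwise let it add one unit of circulation to the labels around $f$, renew the dimers, and multiply by $i^{\sum_v\nu_v\Delta h_v}$. The change $\Delta h_v$ is nonzero modulo four only if $f$ is the face immediately below $v$, so $T_f$ acts only on the vertices of $f$. The third projector is $\frac14\sum_{l=1}^4T_f^{\,l}$.

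All these projectors commute with each other and with $\hat F$. Let $H_0$ be the sum of their complements. Circulations around faces connect all allowed labelings, so the zero-energy space consists of $\ket{x,y}$ and the states obtained from it by filling spare modes. The gap is at least one. The zero-energy space is invariant under $C$, by (B3) and because $C$ takes each spare $\alpha$ to $\pm\alpha$. Since $C^2=1$, the Hamiltonian $H_0+CH_0C^{-1}$ is symmetric, and it has the same ground states and a gap of at least one.

Finally, let $P$ project on the ground states. The contribution of one end of an edge strand to $\hat F_v$ takes its dimer to an orthogonal state, and the idle strand contributes zero. Thus $P\hat F_vP$ vanishes at the unoccupied vertices of $\Gamma$, while at a soliton it equals $(a^\dagger a-\frac12)P$ for the spare mode. Smoothing $\hat F_v$ in time, with a frequency cutoff below the gap, gives an operator which acts on the ground states as $P\hat F_vP$. The fermion number of each soliton is therefore sharp, and equals $\pm1/2$. QED
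\medskip

Several consequences and limits of the theorem deserve mention.

1) \underline{Solitons with tails}. The obstruction does not need (B2) and (B3) to be exact. Suppose that on the reduced graph $K_4$, $K_{2,3}$, $K_5$ or $K_{3,3}$ each proportionality holds with an error at most $\epsilon$ in norm. Then $N$ is still even if $\epsilon<\lambda/1200$, whatever the size of the system.

Indeed, the overlap argument now shows that the two phases in (B2) agree within $2\epsilon/\lambda$, and that Eq.~(\ref{c}) holds within the same bound. We may impose both equalities exactly by raising the error to $\delta=3\epsilon/\lambda$. Eq.~(\ref{flat}) and the eigenvalue equation for $W_e$ then hold within $4\delta$. One step of $y$ changes $w(e,y)$ by at most $10\delta$, and two steps connect any two allowed vertices. For unitary $C$, Eq.~(\ref{tri}) holds within $60\delta$, so odd $N$ requires $2\le60\delta$. For antiunitary $C$, set $w(e)$ equal to any one $w(e,y)$. Each of the at most 36 numbers $\eta(e,y)^2$ is then within $20\delta$ of one, and each of the at most 18 equations (\ref{eta}) holds within $4\delta$. Odd $N$ requires $2\le792\delta$. Both inequalities fail for $\delta<1/400$.

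2) \underline{Antiunitarity and spin}. A soliton which can be carried along any path in a three-dimensional region has a network $K_5$, with corridors as wide as the region permits. Under (B1)--(B3) its fermion number is an integer even if $C$ is antiunitary, and even if spin is delocalized or not conserved at all. The two hypotheses of ref.~2 are thus unnecessary for such a soliton. The examples given there escape because they are confined to chains. For unitary $C$, two junctions joined by three separate wires, each with a station along it, already suffice to force integer $F$.

3) \underline{Planar networks}. Let $C$ be antiunitary, and let $\Gamma$ be planar but not outerplanar. At a three-way junction of the reduced graph $K_4$ or $K_{2,3}$, the exchange phase of Levin and Wen$^{14}$ is
\[
\Theta=\frac{u(0\to1,2)\,u(0\to2,3)\,u(0\to3,1)}{u(0\to1,3)\,u(0\to2,1)\,u(0\to3,2)} .
\]
Eqs.~(\ref{c}) and (\ref{key}) give $\Theta^2=(-1)^{2F}$. A half-integer soliton on such a network must have $\Theta=\pm i$. This derives from locality alone the semion statistics familiar from the algebraic theory.$^{13}$

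4) \underline{Majorana modes}. The proof of the obstruction uses only that $U_e$ is bosonic and that the $A_x$ have a common fermion parity. Take $C=1$, and let $A_x$ be an unpaired Majorana mode made of local fermions. It follows that no object obeying (B1) and (B2) on a network which is not outerplanar can carry such a mode. This is a lattice counterpart of the semiclassical argument of ref.~12.

5) \underline{Objects with memory}. Both theorems assume that the positions of the solitons determine their state. They do not cover the ends of visible strings, or hedgehogs with long-range orientational degrees of freedom, when the state records the route taken.$^{23}$

\medskip
The parity of $2F$ for a self-conjugate soliton is therefore governed by what happens when two copies are exchanged. In three dimensions, under the stated assumptions, half-integer fermion number occurs exactly when the soliton has odd Dirac pairing with its conjugate. When the fermions feel no such long-range field, it survives exactly on the planar networks for antiunitary conjugation, and on the outerplanar networks for unitary conjugation.

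\newpage

\centerline{\Large References}

\begin{enumerate}
\item R. Jackiw and C. Rebbi {\it Phys Rev D} {\bf 13} 3398 (1976).
\item A.S. Goldhaber, `Solitons with integer fermion number', hep-th/9205036 (1992).
\item S. Kivelson and J.R. Schrieffer {\it Phys Rev B} {\bf 25} 6447 (1982); A.S. Goldhaber and S.A. Kivelson {\it Phys Lett} {\bf 255B} 445 (1991).
\item N. Seiberg and E. Witten {\it PTEP} {\bf 2016} 12C101, arXiv:1602.04251.
\item W.P. Su, J.R. Schrieffer and A.J. Heeger {\it Phys Rev Lett} {\bf 42} 1698 (1979).
\item S.C. Zhang, S. Kivelson and A.S. Goldhaber {\it Phys Rev Lett} {\bf 58} 2134 (1987).
\item A.S. Goldhaber, `Hairs on the unicorn', hep-th/9712190 (1997); see also hep-th/9712192.
\item N. Seiberg and E. Witten {\it Nucl Phys} {\bf B431} 484 (1994); reviewed in J.A. Harvey, hep-th/9603086.
\item T.D. Brennan, C. C\'ordova and T.T. Dumitrescu, arXiv:2206.15401.
\item A.S. Goldhaber {\it Phys Rev Lett} {\bf 36} 1122 (1976).
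\item M.A. Metlitski, C.L. Kane and M.P.A. Fisher {\it Phys Rev B} {\bf 88} 035131 (2013); C. Wang, A.C. Potter and T. Senthil {\it Science} {\bf 343} 629 (2014).
\item J. McGreevy and B. Swingle {\it Phys Rev D} {\bf 84} 065019 (2011); Y. Sato, Y. Tachikawa and T. Watari, arXiv:2205.13185.
\item L. Fidkowski, X. Chen and A. Vishwanath {\it Phys Rev X} {\bf 3} 041016 (2013); M.A. Metlitski, L. Fidkowski, X. Chen and A. Vishwanath, arXiv:1406.3032; D. Bulmash and M. Barkeshli, arXiv:2109.10913.
\item M. Levin and X.-G. Wen {\it Phys Rev B} {\bf 67} 245316 (2003); H. Xue, arXiv:2412.07653.
\item K.H. Ko and H.W. Park {\it Discrete Comput Geom} {\bf 48} 915 (2012); J.M. Harrison, J.P. Keating, J.M. Robbins and A. Sawicki, arXiv:1304.5781.
\item R. Jackiw and J.R. Schrieffer {\it Nucl Phys} {\bf B190} 253 (1981).
\item T.T. Wu and C.N. Yang {\it Phys Rev D} {\bf 12} 3845 (1975).
\item E. Witten {\it Phys Lett} {\bf 86B} 283 (1979).
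\item K. Kuratowski {\it Fund Math} {\bf 15} 271 (1930); G. Chartrand and F. Harary {\it Ann Inst H Poincar\'e B} {\bf 3} 433 (1967).
\item E.R. van Kampen {\it Abh Math Sem Univ Hamburg} {\bf 9} 72 (1933).
\item A.Yu. Kitaev {\it Ann Phys} {\bf 303} 2 (2003); X. Chen, Y.-M. Lu and A. Vishwanath {\it Nature Commun} {\bf 5} 3507 (2014); N. Tarantino and L. Fidkowski {\it Phys Rev B} {\bf 94} 115115 (2016).
\item I. F\'ary {\it Acta Sci Math (Szeged)} {\bf 11} 229 (1948); F. Bernhart and P.C. Kainen {\it J Combin Theory B} {\bf 27} 320 (1979).
\item J. Alicea, Y. Oreg, G. Refael, F. von Oppen and M.P.A. Fisher, arXiv:1006.4395; J.C.Y. Teo and C.L. Kane {\it Phys Rev Lett} {\bf 104} 046401 (2010).
\end{enumerate}
\end{document}
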